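\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HK}{\mathrm{HK}_{\Theta}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{On the linearity of Hecke--Kiselman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Hecke--Kiselman monoid, finite or infinite, has a
faithful representation by matrices with non-negative integer entries.
The underlying finite mixed graph is arbitrary, and its unoriented edges
may carry arbitrary Coxeter labels. In particular, the $0$-Hecke monoid of
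every finitely generated Coxeter group is linear. The representation comes
from a canonical form, which we show can be selected inside any word by a
finite automaton. We also prove that every finitely generated submonoid of
a Hecke--Kiselman monoid either has polynomial growth or contains a free
monoid of rank two.
\end{abstract}

\section{Introduction}\label{s1}

In \cite{Ki} Kiselman studied the monoid generated by three idempotent
operators of convexity theory and represented it faithfully by $3\times3$
matrices over $\mathbb{N}_0=\{0,1,2,\dots\}$. Kudryavtseva and Mazorchuk
\cite{KM} found a canonical form for its analogue $\mathrm{K}_n$ with $n$
generators, and used it to embed $\mathrm{K}_n$ into
$\mathrm{Mat}_{n\times n}(\mathbb{N}_0)$. An older family of monoids
generated by idempotents is that of the $0$-Hecke monoids, that is, Coxeter
groups under the Demazure product (see \cite{Ts}).

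The two families have a common generalization. Let $\Theta$ be a
{\em mixed graph} on a finite set $S$: each pair of different elements
$s,t\in S$ either has a label $m(s,t)\in\{2,3,\dots,\infty\}$ or is joined
by one arrow. The {\em Hecke--Kiselman monoid} of $\Theta$ is
\begin{multline}\label{eq1}
\HK=\langle\, S:\ s^2=s;\quad
\underbrace{sts\cdots}_{m(s,t)}=\underbrace{tst\cdots}_{m(s,t)}
\ \text{ if } m(s,t)<\infty;\\
sts=tst=st\ \text{ if } s\to t\,\rangle.
\end{multline}
For the labels $2$ and $3$ these monoids were introduced by Ganyushkin and
Mazorchuk \cite{GM}, who also asked about their faithful representations.
Graphs without arrows give all finitely generated $0$-Hecke monoids, and
transitive tournaments give the monoids $\mathrm{K}_n$.

Faithful representations of small size are known for several finite
monoids of this kind: besides $\mathrm{K}_n$, for oriented graphs of type
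$A$ \cite{Fo} and for finite $0$-Hecke monoids \cite{MS}. However, $\HK$ is
usually infinite, and then the question is whether a faithful matrix
representation exists at all. Krammer \cite{Kr} represented a class of
monoids containing every $\HK$ over certain non-commutative rings and left
faithfulness open. We have not found linearity in the literature even for
$0$-Hecke monoids of general Coxeter groups.

Our main result is that {\em every monoid $\HK$ has a faithful
representation by matrices over $\mathbb{N}_0$} (Theorem~\ref{tmain} in
Subsection~\ref{s7.1}). After some preparation (Section~\ref{s2}), we
describe when a letter can be deleted from a word and show that a finite
automaton recognizes this (Sections~\ref{s3} and~\ref{s4}). We then
establish a canonical form in $\HK$ (Section~\ref{s5}) and prove that a
finite automaton can select it inside an arbitrary word
(Section~\ref{s6}). The matrices are built from this automaton. They also
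give a growth alternative for all finitely generated submonoids of $\HK$
(Subsection~\ref{s7.2}).

The main difficulty is that one deletion can trigger others, on both sides
and in unbounded number. For example, the infinite monoid with four
generators found by Aragona and D'Andrea \cite{AD1} has a zero. We do not
follow such cascades. Instead, we attach to each word a set of its subwords
which the relations \eqref{eq1} do not change. Its largest element turns
out to be the canonical form.

\section{Preliminaries on Coxeter groups}\label{s2}

Let $W$ be the Coxeter group on $S$ in which every arrow is replaced by the
label $\infty$. From now on $m(s,t)$, reduced words and braid moves refer to
$W$, unless stated otherwise. We write $v\equiv w$ if the words
$v,w\in S^*$ are connected by braid moves. A {\em factor} of a word consists
of consecutive letters, while a {\em subword} need not. Let $U$ be the
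Coxeter group in which every arrow is replaced by the label $2$. The natural
map $W\to U$ restricts to an isomorphism of standard parabolic subgroups
$W_J\to U_J$ whenever there is no arrow inside $J\subset S$.

We use freely the standard facts from \cite{BB} about the length $\ell$, the
Bruhat order $\leq$, its covering relation $\lessdot$, and roots. In
particular, two reduced words for one element are connected by braid moves,
and a non-reduced word is connected by braid moves to a word with a factor
$cc$. We call $p$ a {\em prefix} of $h\in W$ if
$\ell(p)+\ell(p^{-1}h)=\ell(h)$. We call $c\in S$ a {\em first letter} of
$h$ if $ch<h$, and a {\em last letter} if $hc<h$. The {\em inversions} of a
reduced word $c_1\cdots c_n$ are the pairwise different reflections
$r_j=c_1\cdots c_{j-1}c_jc_{j-1}\cdots c_1$. A braid move reverses the order
of the inversions in the factor it changes and keeps all others in place.

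Denote the simple roots of a Coxeter group by $\alpha_s$, the invariant form
by $(\cdot,\cdot)$, where $(\alpha_s,\alpha_s)=1$, and the reflection in a
root $\gamma$ by $r_\gamma$. A root $\beta$ {\em dominates} a root $\gamma$
if $g\beta<0$ implies $g\gamma<0$ for all $g$. A positive root is
{\em small} if it dominates no other positive root. Let $\Sigma(g)$ be the
set of small roots $\beta$ with $g\beta<0$. We need the following results of
Brink and Howlett \cite{BH} (see also \cite[Chapter~4]{BB}).
\begin{itemize}
\item There are finitely many small roots. They include the positive roots
of all finite standard parabolic subgroups.
\item If $\beta\neq\alpha_c$ is small and $(\beta,\alpha_c)>-1$, then
$c\beta$ is small.
\item We have $gc>g$ if and only if $\alpha_c\notin\Sigma(g)$, and in this
case $\Sigma(gc)$ depends only on $\Sigma(g)$ and $c$. Thus reduced words
form a regular language.
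\end{itemize}

Let $*$ be the Demazure product on $U$, so that $g*c=\max(g,gc)$ for
$c\in S$. The natural homomorphism $\delta:S^*\to(U,*)$ factors through
$\HK$, and $\delta(v)\leq\delta(w)$ if $v$ is a subword of $w$. Applying
$\delta$ to reduced words, we regard it also as an order preserving map
$W\to U$.

The next statement follows from the boundedness theorem of Chen and Hu
\cite{CH}. We give a short direct proof.

\begin{lemma}\label{lcancel}
There is a constant $C$ such that $\ell(f*g)\geq\ell(f)+\ell(g)-C$ for all
$f,g\in U$.
\end{lemma}

\begin{proof}
Read a word for $g$ which is reduced in $U$. After the initial segment $g_j$
record the state $(\Sigma(f*g_j),\Sigma(g_j))$, and call the $j$-th letter
{\em idle} if $f*g_j=f*g_{j-1}$. Suppose that there are more idle letters
than possible states. Then two of them are read from the same state. So the
word begins with some $ux$, where $x$ starts with an idle letter and $u$
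and $ux$ have the same state. For every $k$ the word $ux^k$ is then reduced
in $U$ and has at least $k$ idle letters. This gives
\begin{displaymath}
\ell(ux^k)\leq\ell(f*ux^k)\leq\ell(f)+\ell(ux^k)-k,
\end{displaymath}
which is false for $k>\ell(f)$.
\end{proof}

\begin{lemma}\label{ldescent}
Let $J\subset S$, $y\in S\setminus J$, and let $p'\leq p$ satisfy
$p'W_J=pW_J$. If $y$ is a last letter of $p$, then it is a last letter of
$p'$.
\end{lemma}

\begin{proof}
Passing to minimal coset representatives preserves $\leq$, so the Bruhat
interval $[p',p]$ lies in $pW_J$. Hence we may assume $p'=pr_\gamma$, where
$\gamma$ is a positive root of $W_J$ and $p\gamma<0$. Since
$(\alpha_y,\gamma)\leq0$, the root
$p'\alpha_y=p\alpha_y-2(\alpha_y,\gamma)p\gamma$ is negative.
\end{proof}

Let $a$ be an arrow $s\to y$. Erase from a word $w$ all letters other than
$s$ and $y$. The maximal runs of equal letters in the result are the
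{\em blocks} of $w$ for $a$. Let $\fb_a(w)$ be the number of blocks and
$\fn_a(w)$ the number of $y$-blocks followed by an $s$-block. Then
\begin{equation}\label{eqblocks}
2\fn_a(w)\leq\fb_a(w)\leq2\fn_a(w)+2.
\end{equation}
Braid moves preserve the sequence of types of the blocks. So $\fb_a$ and
$\fn_a$ are defined on $W$ through reduced words, and they are monotone for
$\leq$ by the subword property.

\begin{lemma}\label{ltree}
Let $a$ be an arrow $s\to y$ and $h\in W$. Set $G_j=W_{S\setminus\{y\}}$ if
$j=0$ or the $j$-th block of $h$ is an $s$-block, and
$G_j=W_{S\setminus\{s\}}$ if it is a $y$-block.
\begin{enumerate}[(i)]
\item If $p,p'$ are prefixes of $h$ and $\fb_a(p)=\fb_a(p')=j$, then
$pG_j=p'G_j$.
\item If the support of an inversion $r$ of $h$ contains $s$ and $y$, then
$h$ has a first letter $t$ such that $tr$ has infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=S\setminus\{s,y\}$. The group $W$ is the free product of
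$W_{S\setminus\{y\}}$ and $W_{S\setminus\{s\}}$ amalgamated over $W_K$, and
it acts on the corresponding tree \cite{Se}. Cut a reduced word for $h$ just
before each block except the first one. This gives $h=h_1\cdots h_k$ with
$h_j\in G_j\setminus W_K$. The edges $W_K,h_1W_K,\dots,hW_K$ form a path
without backtracking. Hence its inner vertices
$v_j=h_1\cdots h_{j-1}G_j$ depend only on $h$. A prefix $p$ with $j\geq1$
blocks satisfies $pG_j=v_j$, and a prefix without blocks lies in $W_K$. This
proves (i).

The letter which gives the inversion $r$ belongs to some $h_j$ with
$j\geq2$. So $r$ fixes $v_j$. It does not fix $v_1$, as $r\notin G_1$. The
minimal element of $h_1W_K$ is a non-trivial prefix of $h$. Let $t$ be one
of its first letters. Then $t$ fixes $v_1$ but moves the edge $h_1W_K$,
which joins $v_1$ to $v_2$. The subtrees fixed by $t$ and by $r$ therefore
lie on different sides of this edge. A finite group fixes a vertex, so
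$\langle t,r\rangle$ is infinite. This proves (ii).
\end{proof}

Finally, we use the theorem of B\"uchi, Elgot and Trakhtenbrot: a language
is regular if and only if it is definable in monadic second order logic
(see \cite{Th}). Thus regular conditions on words with distinguished
positions, or sets of positions, are closed under Boolean operations and
under quantification over positions and sets of positions. In particular,
the transitive closure of a regular relation on positions is regular.

\section{Ribbons in $W$}\label{s3}

A {\em step} from $s\in S$ to $s'\in S$ is a word of one of two kinds:
\begin{itemize}
\item a letter $y$ such that $s\to y$, in which case $s'=s$;
\item an alternating word $tst\cdots$ of length $m(s,t)-1$, where $t\neq s$
and $m(s,t)<\infty$, in which case $s'$ is the letter that would come next.
\end{itemize}
Steps of the second kind are the classical elementary ribbons of
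\cite{De,Pa}. A {\em ribbon} from $s_0$ to $s_k$ is a word
$\sigma\equiv\rho_1\cdots\rho_k$, $k\geq0$, where $\rho_i$ is a step from
$s_{i-1}$ to $s_i$. A {\em right repetition} is a word $s\sigma s'$, where
$\sigma$ is a ribbon from $s$ to $s'$. For example, $ss$ is a right
repetition. A right repetition read backwards is again a right repetition.

If $\rho$ is a step from $s$ to $s'$ and $xs=x$ in $\HK$, then \eqref{eq1}
gives $x\rho s'=x\rho$. By induction, every right repetition satisfies
\begin{equation}\label{eqdel}
s\sigma s'=s\sigma\quad\text{in }\HK.
\end{equation}

\begin{proposition}\label{pribbon}
Let $s,s'\in S$.
\begin{enumerate}[(i)]
\item The reduced ribbons from $s$ to $s'$ form a regular language.
\item If $\rho\tau$ is a reduced ribbon from $s$ to $s'$ and $\rho$ is a step
from $s$ to $b$, then $\tau$ is a ribbon from $b$ to $s'$.
\item Let $x\tau$ be a reduced ribbon from $s$ to $s'$, where $x=tst\cdots$
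has length $k$ and $1\leq k<m(s,t)<\infty$. Let $b$ be the letter that would
continue $x$. Then braid moves transform $b\tau s'$ into a word which has a
right repetition as a factor.
\end{enumerate}
\end{proposition}

The proof rests on a description of ribbons which does not involve braid
moves. In this section all roots are roots of $U$, while inversions are
elements of $W$. Let $\sigma=c_1\cdots c_n$ be a reduced word with
inversions $r_1,\dots,r_n$. Let $u_j$ be the image of $c_1\cdots c_j$ in the
group $U$, and set
\begin{displaymath}
\beta_j=u_j^{-1}\alpha_s,\qquad \gamma_j=u_{j-1}\alpha_{c_j}.
\end{displaymath}
Our first two conditions are:
\begin{enumerate}
\item[(R1)] all $\beta_j$ are small positive roots, and
$\beta_n=\alpha_{s'}$;
\item[(R2)] if $c_j\to z$, then $\alpha_z$ has coefficient $0$ in $\beta_j$.
\end{enumerate}
Assume (R1). Then $\gamma_j\neq\pm\alpha_s$, so $\alpha_s$ and $\gamma_j$
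span a plane $\Pi_j$, which we call the plane of $r_j$. We say that a plane
$\Pi\ni\alpha_s$ is {\em open at time $j$} if $\beta_j$ is a combination,
with positive coefficients, of two different positive roots in
$u_j^{-1}\Pi$. This depends only on the set of roots $\gamma\in\Pi$ with
$u_j^{-1}\gamma>0$. Between the times $j-1$ and $j$ this set changes only if
$\Pi=\Pi_j$, and then $\gamma_j$ is replaced by $-\gamma_j$. No plane is
open when $\beta_j$ is simple.

Let $i<j$. We say that $r_i$ and $r_j$ are {\em linked} if $\Pi_i$ is open
at time $i$ and $j$ is the next index with $\Pi_j=\Pi_i$. We write
$r_i\prec r_j$ if $r_ir_j$ has infinite order. The last condition is:
\begin{enumerate}
\item[(R3)] there is no closed walk on the inversions which follows links in
either direction, follows $\prec$ forwards, and uses $\prec$ at least once.
\end{enumerate}

\begin{lemma}\label{lcrit}
For reduced words satisfying {\rm(R1)}, braid moves preserve {\rm(R1)},
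{\rm(R2)}, the order of the inversions with a given plane, the links and the
relation $\prec$. A reduced word is a ribbon from $s$ to $s'$ if and only if
it satisfies {\rm(R1)--(R3)}.
\end{lemma}

\begin{proof}
Consider a braid move in the letters $b,c$ between the times $i$ and $i+m$.
It does not change the root $\gamma_j$ attached to any inversion. As
$\beta_{i+m}>0$, the root $\beta_i$ is not in the span of $\alpha_b$ and
$\alpha_c$. Hence all new intermediate roots are positive, and the planes
$\Pi_{i+1},\dots,\Pi_{i+m}$ are pairwise different. So the order of the
inversions with a given plane is preserved, and therefore so are the links.
The moved inversions generate a finite group, so $\prec$ is preserved. If
$b\to z$ or $c\to z$, then $z\notin\{b,c\}$ and the coefficient of
$\alpha_z$ is the same in all intermediate roots, old and new. So (R2) is
preserved.

It remains to see that a new intermediate root $\beta$ is small. Write
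$\beta=x\beta_i$ and $\beta_{i+m}=x'\beta$ with
$\ell(x'x)=\ell(x')+\ell(x)$. Suppose that $\beta$ dominates a positive root
$\gamma\neq\beta$. Since $\beta_i$ and $\beta_{i+m}$ are small, both
$x^{-1}\gamma$ and $x'\gamma$ are negative. This contradicts the additivity
of the lengths, and the first claim is proved.

Now let $\sigma$ be a reduced concatenation of steps from $s$ to $s'$.
Between two steps $\beta_j$ is the simple root of their common end. A step
of the first kind does not change this root. During a step of the second
kind $\beta_j$ is a positive root of the corresponding finite dihedral
group. This gives (R1) and (R2). All inversions in one step have the same
plane, and no plane is open at the end of a step. Hence links stay inside
steps. The inversions in one step generate a finite group, so $\prec$ always
leads to a later step. This gives (R3). By the first claim, all reduced
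ribbons satisfy (R1)--(R3).

For the converse we use induction on $n$, the case $n=0$ being clear.
Suppose that $\sigma\equiv\rho\tau$ for a step $\rho$ from $s$ to some $b$.
Then $\tau$ inherits (R1)--(R3), with $b$ in place of $s$, and we are done.
So assume that $n>0$ and no step from $s$ is a prefix of $\sigma$.

Let $t$ be a first letter of $\sigma$. We have $t\neq s$ by (R1), and
$t\to s$ is excluded by (R2). Since $t$ is not a step, there is no arrow
between $s$ and $t$, and $3\leq m(s,t)\leq\infty$. The longest prefix of
$\sigma$ in $W_{\{s,t\}}$ is $x=tst\cdots$, of some length $k$ with
$1\leq k<m(s,t)-1$. Apply braid moves so that $\sigma$ begins with $x$. The
plane $\Pi$ spanned by $\alpha_s$ and $\alpha_t$ equals
$\Pi_1,\dots,\Pi_k$. It is open at the times $1,\dots,k$, but not at time
$n$. So there is a least $j>k$ with $\Pi_j=\Pi$, and links join $r(t):=r_j$
to $r_1=t$.

The inversions of $\sigma$ lying in $W_{\{s,t\}}$ are those of $x$, so
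$r(t)\notin W_{\{s,t\}}$. On the other hand, the image of $r(t)$ in $U$ lies
in $U_{\{s,t\}}$, because $\gamma_j\in\Pi$. Hence the support of $r(t)$
contains both ends of an arrow. By Lemma~\ref{ltree}(ii), $\sigma$ has a
first letter $t'$ with $t'\prec r(t)$. Thus every first letter of $\sigma$
is reached from some first letter by a walk which uses $\prec$. There are
finitely many first letters, so this contradicts (R3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pribbon}]
In (ii) the word $\tau$ inherits (R1)--(R3) from $\rho\tau$, so
Lemma~\ref{lcrit} applies. This also proves (iii) for $k=m(s,t)-1$.

Let $k<m(s,t)-1$, and let $\Pi$ be spanned by $\alpha_s$ and $\alpha_t$. As
above, the first $k+1$ inversions with plane $\Pi$ are joined by links, and
the first $k$ of them come from $x$. When $x\tau$ is written as a
concatenation of steps, they must therefore be the first $k+1$ inversions of
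one step. Thus
\begin{displaymath}
x\tau\equiv\sigma_1x_1b_1\sigma_2,
\end{displaymath}
where $\sigma_1$ is a ribbon from $s$ to some $s_1$, the word
$x_1b_1=t_1s_1t_1\cdots$ has length $k+1$, and $x_1$ carries the inversions
of $x$ in the same order. The first inversion gives $\sigma_1t_1=t\sigma_1$
in $W$. If $k=1$, we get $\tau\equiv\sigma_1s_1\sigma_2$ and $b=s$, and
$s\sigma_1s_1$ is the required right repetition. If $k\geq2$, the second
inversion gives $\sigma_1s_1=s\sigma_1$ as well. Then
$\tau\equiv\sigma_1b_1\sigma_2$ and $b\sigma_1b_1=\sigma_1$ in $W$. So
$b\tau$ is not reduced, and braid moves produce a factor $cc$ in it. This
proves (iii).

We turn to (i). Conditions (R1) and (R2) are regular because there are
finitely many small roots. If $\beta_j$ is a positive combination of two
different positive roots, then $r_{\beta_j}$ makes one of them negative.
Hence there are only finitely many possibilities for $u_j^{-1}\Pi$ when
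$\Pi$ is open at time $j$. An automaton can store this plane until it meets
a letter $c$ for which $\alpha_c$ lies in the stored plane. So being linked
is a regular relation on positions.

To deal with $\prec$, recall that the walls of two different reflections
cross if their product has finite order, and are disjoint otherwise. Haglund
and Wise \cite{HW} proved that $W$ has a torsion-free subgroup $\Gamma$ of
finite index such that the quotient of the Niblo--Reeves cube complex
\cite{NR} by $\Gamma$ is special. In particular, hyperplanes of the quotient
neither self-intersect nor inter-osculate. Two disjoint hyperplanes which
are not separated by a third one osculate. So $\Gamma$ has the following
property, which passes to its normal core:
\begin{quote}
if two disjoint walls are not separated by a third wall, then no
$\Gamma$-translate of one of them crosses the other.
\end{quote}
Take $\Gamma$ normal. For $i<j$ write $r_i\prec'r_j$ if no
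$\Gamma$-translate of the wall of $r_j$ crosses the wall of $r_i$. This
depends only on $c_i$, $c_j$ and the images of $c_1\cdots c_{i-1}$ and
$c_1\cdots c_{j-1}$ in $W/\Gamma$. So $\prec'$ is regular, and clearly it is
contained in $\prec$. A wall which separates the walls of $r_i$ and $r_j$ is
the wall of some $r_l$ with $i<l<j$. By induction on $j-i$ it follows that
$\prec$ is contained in the transitive closure of $\prec'$. We may therefore
replace $\prec$ by $\prec'$ in (R3), which makes (R3) a regular condition.
Now (i) follows from Lemma~\ref{lcrit}.
\end{proof}

\section{Deletion properties}\label{s4}

We call a word {\em right canonical} if none of its factors is a right
repetition.

\begin{proposition}\label{pdel}
\begin{enumerate}[(i)]
\item Right canonical words are reduced and form a regular language, which
is closed under braid moves.
\item Let $s\to y$ and let $yq$ be right canonical. Then $syq$ is right
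canonical if and only if $sq$ is.
\item Let $s\to y$ and let $sq$ be right canonical. Then $ysq$ is right
canonical.
\item Let $m(s,t)<\infty$ and let $sq$ and $tq$ be right canonical. Then
$xq$ is right canonical for every reduced word $x$ in the letters $s,t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (R1), a right repetition $c\sigma c'$ with reduced $\sigma$ equals
$\sigma$ in $U$. Hence it cannot be a factor of one side of a braid
relation.

We show, by induction on the length of $w$, that if $w$ contains a right
repetition, then so does any word $w'$ obtained from it by one braid move
$\omega\mapsto\omega'$. The inductive assumption implies that all shorter
non-reduced words contain right repetitions. So in a shortest right
repetition $c\sigma c'$ in $w$ the word $\sigma$ is reduced. If $\omega$
contains neither end of this repetition, there is nothing to prove. It
cannot contain both. Reading backwards if necessary, we may assume that
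$\omega$ ends with $cx$ and $\sigma=x\tau$.

If $x$ is empty, then $\omega'=c''\rho$, where $\rho$ is a step from $c''$
to $c$. So $w'$ contains the right repetition $c''\rho\sigma c'$. Otherwise
the last letter $b$ of $\omega'$ is the letter that would continue $x$. The
factor $b\tau c'$ of $w'$ is shorter than $w$, so it contains a right
repetition by Proposition~\ref{pribbon}(iii) and the inductive assumption.
This proves closure under braid moves. It follows that right canonical words
are reduced, and Proposition~\ref{pribbon}(i) now gives regularity.

In (ii), a right repetition in $sq$ or in $syq$ has to start at the first
letter. The step $y$ can be inserted at the beginning of its ribbon by
definition, and it can be removed by Proposition~\ref{pribbon}(ii). In
(iii), a right repetition would give a reduced ribbon from $y$ which begins
with $s$, contrary to (R2).

In (iv) it is enough to treat the case when $x$ has length $m(s,t)$. The
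word $xq$ is reduced. A right repetition in it must start in $x$ and end in
$q$. If it starts at the last letter of $x$, it lies in $sq$ or $tq$. If it
starts earlier, then Proposition~\ref{pribbon}(iii), together with part (i)
above, gives a right repetition in $sq$ or $tq$. Both are impossible.
\end{proof}

Reversing all words and all arrows preserves the relations \eqref{eq1}. We
refer to this as {\em symmetry}. It turns the notions above into those of
{\em left repetitions} and {\em left canonical} words, and
Proposition~\ref{pdel} has a symmetric counterpart. For instance, if
$s\to y$, then $sys$ is a right repetition and $ysy$ is a left repetition.

\section{The canonical form for elements of $\HK$}\label{s5}

A word is {\em canonical} if it is both right and left canonical.

\begin{theorem}\label{tcan}
Every element of $\HK$ is represented by a canonical word, and this word is
unique up to braid moves.
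\end{theorem}

\begin{remark}
{\rm For $\mathrm{K}_n$ this is the canonical form of \cite{KM}. For oriented
graphs see \cite{MO2,AD2}. For graphs without arrows the statement is
classical, see \cite{Ts}. Later we will need the method of proof as well as
the statement.}
\end{remark}

A {\em marking} of a word $w=c_1\cdots c_n$ is a pair $(A,B)$ of sets of its
positions. For $0\leq j\leq n$ let $p_j$ and $q_j$ be the subwords formed by
the positions of $A$ which are $\leq j$ and $>j$, respectively. Define $p'_j$
and $q'_j$ in the same way from $B$. We use the same symbols for the
corresponding elements of $W$. The marking is {\em admissible}, with
{\em value} $h\in W$, if:
\begin{enumerate}
\item[(A1)] the word $c_jq_j$ is right canonical for $j=1,\dots,n$;
\item[(A2)] the word $p'_{j-1}c_j$ is left canonical for $j=1,\dots,n$;
\item[(A3)] $p_n=p'_n=h$ in $W$, and $\delta(h)=\delta(w)$;
\item[(A4)] $\fn_a(p_j)+\fn_a(q'_j)\leq\fn_a(h)$ for all arrows $a$ and all
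$j$.
\end{enumerate}
Note that (A1) and (A2) concern the unmarked letters too. Symmetry preserves
this list of conditions, with $A$ and $B$ exchanged.

By (A1) and (A2), both marked subwords are reduced. Moreover, $j\in A$ if and
only if $c_j$ is a first letter of $q_{j-1}$, and $j\in B$ if and only if
$c_j$ is a last letter of $p'_j$. So an admissible marking of $w$ is
determined by its value. For the same reason, its restriction to a factor of
$w$ is determined by the products in $W$ of the $A$-letters and of the
$B$-letters of that factor. We call these the {\em two products} of the
factor.

\begin{lemma}\label{lchain}
Consider an admissible marking with value $h$. Let $X$ be any set of
positions which spells a reduced word for $h$, and let $x_j$ be the product
of its letters in positions $\leq j$. For every $j$ there is a chain
\begin{displaymath}
p'_j=g_0\lessdot g_1\lessdot\dots\lessdot g_k=x_j
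\end{displaymath}
of prefixes of $h$ such that each $g_i^{-1}g_{i-1}$ is the reflection in a
small root of $W$. In particular, $p'_j\leq p_j$.
\end{lemma}

\begin{proof}
We use downward induction on $j$, the case $j=n$ being trivial. Put $c=c_j$
and $\bar g=\min(g,gc)$. If $g$ is a prefix of $h$, so is $\bar g$. We have
$p'_{j-1}=\overline{p'_j}$, while $x_{j-1}$ either equals $\overline{x_j}$ or
equals $\overline{x_j}c$ and covers it. So it is enough to join $\bar f$ to
$\bar g$ by a chain of the required kind whenever $f\lessdot g$ are prefixes
of $h$ and $f=gr_\gamma$ with $\gamma$ small.

If $c$ is a last letter of neither $f$ nor $g$, nothing changes. If it is a
last letter of $f$ only, take $\bar f\lessdot f\lessdot g$. If it is a last
letter of $g$ only, the lifting property gives $\bar f=\bar g$. If it is a
last letter of both, then $\gamma\neq\alpha_c$, $\bar f\lessdot\bar g$ and
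$\bar f=\bar gr_{c\gamma}$. In this case $g$ makes both $\gamma$ and
$\alpha_c$ negative, so the cone they span contains only finitely many
roots. Hence $(\gamma,\alpha_c)>-1$, and $c\gamma$ is small.
\end{proof}

\begin{proposition}\label{pinv}
Let $\omega$ and $\omega'$ be, in either order, the two sides of a relation
$cc=c$, of a braid relation, or of one of the relations $sys=sy$ and
$ysy=sy$, where $s\to y$. For every admissible marking of $u\omega v$ there
is an admissible marking of $u\omega'v$ which agrees with it on $u$ and $v$
and has the same two products on the middle factor.
\end{proposition}

\begin{proof}
If the marked subwords of the middle factor change only by braid moves, then
(A3) is unaffected. So are (A1) and (A2) for the letters of $u$ and $v$, and
(A4) at all cuts $j$ which are not interior to the middle factor.

Let $a$ be an arrow. As $j$ grows, $\fn_a(p_j)$ and $\fn_a(q'_j)$ are
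monotone. The first changes only at letters equal to the source of $a$, and
the second only at letters equal to its target. So, unless the middle factor
contains both ends of $a$, condition (A4) at its interior cuts follows from
(A4) at its two ends. We check what remains for each relation.

{\em The relation $cc=c$.} In $cc$ the second letter cannot be in $A$ and
the first cannot be in $B$. Let the single letter $c$ correspond to the
first letter for $A$ and to the second for $B$. Then (A1) and (A2) say the
same for both words.

{\em A braid relation in $s,t$.} Let $q$ be the $A$-subword of $v$. We claim
that (A1) forces both $sq$ and $tq$ to be right canonical. Suppose that $tq$
is not. Then $\omega$ ends with $s$, and this letter is in $A$. Moving to the
left, every letter of $\omega$ except possibly the first is in $A$, since
otherwise (A1) for its left neighbor would involve a factor $cc$. Now (A1)
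for the first letter says that $\omega q$ is right canonical. But
$\omega'q$ ends with $tq$, contrary to Proposition~\ref{pdel}(i). This
proves the claim.

Let $x$ be the product of the $A$-letters of $\omega$. Go through $\omega'$
from left to right, and put a letter into $A$ whenever it is a first letter
of what remains of $x$. This exhausts $x$, and (A1) holds by
Proposition~\ref{pdel}(iv). The set $B$ is treated symmetrically.

{\em The relation $ysy=sy$.} Write $y_1sy_2$ for the left side, and number
the cuts before, inside and after it by $0,1,2,3$. Let $a$ be the arrow
$s\to y$. Consider an admissible marking of the longer word. By (A2) for
$y_2$ we have $y_1\notin B$.

We claim that $y_1$ and $s$ are not both in $A$. Suppose that they are, and
put $k=\fb_a(p_1)$. Then the $k$-th block of $h$ is a $y$-block, and
$\fn_a(p_2)$ counts all $y$-blocks up to and including this one. Consider
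the reduced word $p'_1q'_1$ for $h$. If $q'_1$ contained a letter from one of
its first $k$ blocks, then $\fn_a(q'_2)=\fn_a(q'_1)$ would count the $k$-th
block and all later blocks counted by $\fn_a(h)$. This would violate (A4) at
the cut $2$. So $p'_1$ contains the first $k$ blocks completely. It meets no
other block, because $p'_1\leq p_1$.

Extending $p'_1$ along $q'_1$ up to the first $s$, we obtain a prefix of $h$
which has $k+1$ blocks and lies in $p'_1W_{S\setminus\{y\}}$. The prefix
$p_2=p_1s$ also has $k+1$ blocks. Hence Lemma~\ref{ltree}(i) gives
\begin{displaymath}
p'_1W_{S\setminus\{y\}}=p_1W_{S\setminus\{y\}}.
\end{displaymath}
By Lemma~\ref{ldescent}, $y$ is a last letter of $p'_1=p'_0$. This
contradicts (A2) for $y_1$ and proves the claim.

Given a marking of $sy$, mark $y_1sy_2$ as follows. The letter $s$ keeps its
marks and $y_2$ receives those of $y$, with one exception: if $y\in A$ and
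$s\notin A$, then the $A$-mark goes to $y_1$. This preserves the two
products. Every admissible marking of the longer word arises in this way.
Indeed, $y_1\notin B$; if $s\in A$, then $y_1\notin A$ by the claim; and if
$s\notin A$, then $y_2\notin A$ by (A1) for $y_1$. We now check that
corresponding markings are admissible simultaneously.

In (A2) the only difference is the additional condition for $y_1$. It
coincides with the condition for $y_2$ if $s\notin B$. If $s\in B$, it
follows from the conditions for $s$ and $y_2$ by the symmetric form of
Proposition~\ref{pdel}(ii).

For (A1) let $q$ be the $A$-subword of $v$. Outside the exceptional case the
only difference is again the condition for $y_1$. It follows from
Proposition~\ref{pdel}(iii) if $s\in A$, and coincides with the condition for
$y_2$ otherwise. In the exceptional case the longer word requires $yq$ and
$sq$ to be right canonical, and the shorter one requires this of $yq$ and
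$syq$. These requirements are equivalent by Proposition~\ref{pdel}(ii).

Finally, appending $y$ to a word does not change $\fn_a$. So (A4) for $a$ at
the cut $1$ is the same as at the cut $0$, and at the cut $2$ it is the same
as at the interior cut of $sy$.

The relation $sys=sy$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tcan}]
A shortest word for a given element is canonical, by \eqref{eqdel} and its
symmetric form. Let $V(w)\subset W$ be the set of values of all admissible
markings of $w$. By Proposition~\ref{pinv}, it depends only on the image of
$w$ in $\HK$. If $w$ is canonical, then it is reduced, and the marking in
which $A$ and $B$ consist of all positions is admissible. Every other value
is given by a subword of $w$. Hence $w$ represents the largest element of
$V(w)$ in the Bruhat order. So two canonical words which are equal in $\HK$
are equal in $W$, and therefore they are connected by braid moves.
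\end{proof}

For $w\in S^*$ let $\can(w)\in W$ be the element given by the canonical words
equal to $w$ in $\HK$. We have just seen that
\begin{equation}\label{eqmax}
\can(w)=\max V(w).
\end{equation}

\section{Regularity of the canonical form}\label{s6}

We regard marked words as words over the alphabet $S\times\{0,1\}^2$. Let
$\mathcal{L}$ be the language of all words $w$ with an admissible marking of
value $\can(w)$. Each $w\in S^*$ has exactly one marking in $\mathcal{L}$.

\begin{theorem}\label{treg}
The language $\mathcal{L}$ is regular.
\end{theorem}

The point is that the marked subwords stay close to each other.

\begin{lemma}\label{lbound}
There is a constant $D$ such that, in the situation of Lemma~\ref{lchain},
for all $j$ and all arrows $a$ we have:
\begin{enumerate}[(i)]
\item $0\leq\ell(\delta(c_1\cdots c_j))-\ell(\delta(p'_j))\leq C$;
\item $0\leq\fn_a(p_j)-\fn_a(p'_j)\leq1$;
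\item $\ell((p'_j)^{-1}x_j)\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bounds follow from monotonicity. Write $w=uv$ with
$u=c_1\cdots c_j$. By Lemma~\ref{lcancel} and (A3),
\begin{displaymath}
\ell(\delta(u))+\ell(\delta(v))-C\leq\ell(\delta(w))=\ell(\delta(h))
\leq\ell(\delta(p'_j))+\ell(\delta(v)),
\end{displaymath}
which proves (i). Let $a$ be the arrow $s\to y$. Put $\varepsilon_{a,j}=1$ if
the last block of $p'_j$ is a $y$-block and the first block of $q'_j$ is an
$s$-block, and $\varepsilon_{a,j}=0$ otherwise. Then
$\fn_a(h)=\fn_a(p'_j)+\fn_a(q'_j)+\varepsilon_{a,j}$, so (A4) can be written
as
\begin{equation}\label{eqeps}
\fn_a(p_j)-\fn_a(p'_j)\leq\varepsilon_{a,j}.
\end{equation}
This proves (ii).

There are finitely many small roots, so for (iii) it is enough to bound the
length $k=\ell(x_j)-\ell(p'_j)$ of the chain in Lemma~\ref{lchain}. The
symmetric form of that lemma gives $q_j\leq x_j^{-1}h$, whence
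$\ell(x_j)\leq\ell(p_j)$. So we may assume $X=A$.

The numbers $\ell(\delta(g_i))$ and $\fb_a(g_i)$ do not decrease along the
chain. By (i), the first grows by at most $C$ in total. By (ii) and
\eqref{eqblocks}, each of the others grows by at most $4$. Hence the chain
splits into a bounded number of pieces on which all these numbers are
constant. Applying Lemma~\ref{ltree}(i) to every arrow, we see that such a
piece lies in one coset $fW_J$, where there is no arrow inside $J$. Take $f$
minimal in this coset and write $g_i=ff_i$. Then
$\delta(g_i)=\delta(f)*\delta(f_i)$ and $\ell(\delta(f_i))=\ell(f_i)$. By
Lemma~\ref{lcancel},
\begin{displaymath}
0\leq\ell(f_i)-\big(\ell(\delta(g_i))-\ell(\delta(f))\big)\leq C.
\end{displaymath}
The expression in brackets is constant on the piece, while the numbers
$\ell(f_i)$ are pairwise different. So the piece has at most $C+1$ elements,
and (iii) follows.
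\end{proof}

\begin{proof}[Proof of Theorem~\ref{treg}]
We first show that admissibility is regular. Conditions (A1) and (A2) are
regular by Proposition~\ref{pdel}(i). Consider an automaton which stores the
differences from Lemma~\ref{lbound}(i) and (ii) and the element
$(p'_j)^{-1}p_j$, and rejects as soon as one of them leaves the range given
by that lemma. To update the differences it also stores
$\Sigma(\delta(c_1\cdots c_j))$, $\Sigma(\delta(p'_j))$ and, for each arrow,
the types of the last blocks of $p_j$ and $p'_j$. It has finitely many
states and rejects no admissible marking. Since
$\delta(p'_n)\leq\delta(w)$, condition (A3) says that at the end the stored
element is trivial and the difference from (i) is zero. Condition (A4), in
the form \eqref{eqeps}, is a regular condition on the stored data and the
marked word. So admissibility is regular.

Let $(A,B)$ be admissible with value $h$. By \eqref{eqmax} and the subword
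property, $h\neq\can(w)$ if and only if there are an admissible marking
$(A',B')$ of $w$ and a proper subset $X$ of $A'$ which spells a reduced word
for $h$. By Lemma~\ref{lbound}(iii), applied to $(A,B)$, an automaton can
test whether a reduced subword $X$ has product $h$ by storing
$(p'_j)^{-1}x_j$. Quantifying over $A'$, $B'$ and $X$, we conclude that
$\mathcal{L}$ is regular.
\end{proof}

\section{Linear representations of $\HK$}\label{s7}

\subsection{Faithful representations of $\HK$}\label{s7.1}

We first represent $\HK$ by matrices over the group ring $\mathbb{Z}W$. The
use of a left and a right context as a matrix index goes back to
Sch\"utzenberger's bimachines \cite{Sc}.

Let $\eta$ be the syntactic homomorphism of $\mathcal{L}$. Thus, for marked
words $\mu$ and $\mu'$, we have $\eta(\mu)=\eta(\mu')$ if and only if
$u\mu v\in\mathcal{L}\Leftrightarrow u\mu'v\in\mathcal{L}$ for all marked
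words $u,v$. By Theorem~\ref{treg}, the image $M$ of $\eta$ is a finite
monoid. Set
\begin{displaymath}
Q=\{(l,r)\in M\times M:\ lr\in\eta(\mathcal{L})\}.
\end{displaymath}
Write $\mu_A$ for the $A$-subword of a marked word $\mu$. For $w\in S^*$
define a $Q\times Q$ matrix over $\mathbb{Z}W$ by
\begin{equation}\label{eqphi}
\Phi(w)_{(l,r),(l',r')}=\sum_{\mu}\mu_A,
\end{equation}
where $\mu$ runs through the markings of $w$ such that $l'=l\eta(\mu)$ and
$r=\eta(\mu)r'$.

\begin{proposition}\label{pphi}
The map $\Phi$ induces a faithful representation of $\HK$. Each sum
\eqref{eqphi} has at most one term, and this term is a reduced word.
\end{proposition}

\begin{proof}
A marking $\mu_1\mu_2$ of $w_1w_2$ which occurs in \eqref{eqphi} determines
the intermediate index $(l\eta(\mu_1),\eta(\mu_2)r')\in Q$. Hence $\Phi$ is a
homomorphism on $S^*$. Choose marked words $u,v$ with $\eta(u)=l$ and
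$\eta(v)=r'$. Every $\mu$ in \eqref{eqphi} satisfies $u\mu v\in\mathcal{L}$.
So $\mu_A$ is reduced, and $\mu$ is unique because a word has only one
marking in $\mathcal{L}$.

Let $\omega$ and $\omega'$ be as in Proposition~\ref{pinv}, and let $\mu$ be
a marking of $\omega$ such that $u\mu v\in\mathcal{L}$ for some $u,v$. That
proposition gives a marking $\mu'$ of $\omega'$ with the same two products
such that $u\mu'v\in\mathcal{L}$. Since $\mu'$ is determined by its two
products, it does not depend on $u$ and $v$. The same holds with $\omega$ and
$\omega'$ exchanged. Hence $\mu\mapsto\mu'$ is a bijection between the
markings of $\omega$ and of $\omega'$ which occur in words of $\mathcal{L}$,
and it satisfies $\eta(\mu)=\eta(\mu')$ and $\mu_A\equiv\mu'_A$. This gives
$\Phi(\omega)=\Phi(\omega')$, so $\Phi$ factors through $\HK$.

Finally, consider the entries of $\Phi(w)$ with $l=r'=1$. Only the marking of
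$w$ which lies in $\mathcal{L}$ contributes to them. So exactly one of these
entries is non-zero, and it equals $\can(w)$. As $\can(w)$ determines the
image of $w$ in $\HK$, the representation is faithful.
\end{proof}

\begin{theorem}\label{tmain}
For every mixed graph $\Theta$ the monoid $\HK$ has a faithful representation
by square matrices with non-negative integer entries.
\end{theorem}

\begin{proof}
The geometric representation of $W$ is faithful. Its entries lie in the ring
generated by the algebraic integers $2\cos(\pi/m(s,t))$, which is a free
abelian group of finite rank. Restricting scalars, we get an embedding
$\kappa:W\to\mathrm{GL}_d(\mathbb{Z})$. Let $T$ be a $d\times d$ matrix all
of whose entries equal one sufficiently large positive integer. For a word
$x$ of length $k$ set
\begin{displaymath}
\theta(x)=2^{k-1}
\begin{pmatrix}
T^k+\kappa(x)&T^k-\kappa(x)\\
T^k-\kappa(x)&T^k+\kappa(x)
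\end{pmatrix}.
\end{displaymath}
Block multiplication shows that $\theta$ is a homomorphism on $S^*$. The
images of the letters have entries in $\mathbb{N}_0$, hence so do all
$\theta(x)$. The matrix $\theta(x)$ is not changed by braid moves. The sum
of its two upper blocks determines $k$, and their difference then determines
the image of $x$ in $W$.

Replace $\mu_A$ by $\theta(\mu_A)$ in \eqref{eqphi}. The proof of
Proposition~\ref{pphi} shows that the resulting block matrices, of size
$2d|Q|$, form a faithful representation of $\HK$.
\end{proof}

\begin{corollary}
The $0$-Hecke monoid of every finitely generated Coxeter group embeds into
$\mathrm{Mat}_{N\times N}(\mathbb{N}_0)$ for some $N$.
\end{corollary}

\begin{remark}
{\rm We have made no attempt to keep the matrices small. In contrast to the
case of $\mathrm{K}_n$, their size cannot be polynomial in $|S|$ in general:
a faithful representation of the $0$-Hecke monoid of the symmetric group
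$S_n$ has dimension at least $2^n-n-1$, see \cite{MS}.}
\end{remark}

\begin{question}
Does $\HK$ always have a faithful representation of dimension $2^{O(|S|)}$
over $\mathbb{C}$?
\end{question}

\subsection{Growth of submonoids of $\HK$}\label{s7.2}

For oriented graphs, M\k{e}cel and Okni\'nski \cite{MO1} proved that $\HK$
either has polynomial growth or contains a free monoid of rank two.
Linearity alone does not give such an alternative, since monoids of integer
matrices can have intermediate growth (see \cite{CO}). The special form of
$\Phi$ does give it, for all $\Theta$ and for all finitely generated
submonoids.

\begin{theorem}\label{tgrowth}
Every finitely generated submonoid of $\HK$ either has polynomial growth or
contains a free monoid of rank two.
\end{theorem}

\begin{proof}
Let $H$ be a finitely generated submonoid containing no free monoid of rank
two. Form a finite directed graph on $Q$ with one edge for each non-zero
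entry of $\Phi(x)$, where $x$ runs through the generators of $H$, and label
the edge by that entry. By Proposition~\ref{pphi}, each entry of a product of
$n$ such matrices is zero or is the label of a path of length $n$. Since
$\Phi$ is faithful, it is enough to show that paths of length at most $n$
have polynomially many labels. A path changes its strongly connected
component fewer than $|Q|$ times, so we may consider only paths inside one
component.

Fix a vertex $e$ of this component. The elements $x\in H$ with
$\Phi(x)_{e,e}\neq0$ form a submonoid. Since entries have at most one term,
$x\mapsto\Phi(x)_{e,e}$ is a homomorphism from it onto the monoid
$L\subset W$ of labels of closed paths at $e$. So $L$ contains no free monoid
of rank two. By a theorem of Okni\'nski and Salwa \cite{OS}, a subsemigroup
of $\mathrm{GL}_d(\mathbb{Q})$ with this property generates a virtually
nilpotent group. Hence the group $G$ generated by $L$ is virtually
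nilpotent.

For each vertex $f$ of the component choose paths from $e$ to $f$ and from
$f$ to $e$, with labels $g_f$ and $g'_f$. For an edge from $f_1$ to $f_2$
with label $g$ we have
\begin{displaymath}
g_{f_1}\,g\,g_{f_2}^{-1}=(g_{f_1}\,g\,g'_{f_2})(g_{f_2}g'_{f_2})^{-1}\in G.
\end{displaymath}
There are finitely many such elements. The label of a path of length $n$ from
$f_1$ to $f_2$ has the form $g_{f_1}^{-1}xg_{f_2}$, where $x$ is a product of
$n$ of them. Finitely generated virtually nilpotent groups have polynomial
growth, and the theorem follows.
\end{proof}

\end{document}
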